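\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Medians and the tent spaces $T^{1,q}(\gamma)$]{Medians and the atomic
decomposition of the Gaussian tent spaces $T^{1,q}(\gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the atomic decomposition of the Gaussian tent spaces
$T^{1,q}(\gamma)$, due to Maas, van Neerven and Portal. It uses only Fubini's
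theorem and a Vitali selection, and it directly produces atoms at any
prescribed scale $\alpha>1$.
\end{abstract}


\maketitle

\section{Introduction}

The atomic decomposition of the tent spaces of Coifman, Meyer and Stein
\cite{CMS} is one of the standard routes from square functions to Hardy
spaces. Its classical proof enlarges the level sets of a conical square
function by means of the Hardy--Littlewood maximal operator and then cuts the
enlarged sets into Whitney cubes. Both steps rest on the doubling property of
the Lebesgue measure.

The Gaussian measure on $\R^n$,
\[
d\gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx,
\]
is not doubling, but Mauceri and Meda \cite{MM} observed that it does double
on the \emph{admissible} balls $B(x,r)$, those with
$r\le\alpha\min\{1,1/|x|\}$ for a fixed scale $\alpha$. Maas, van Neerven and
Portal \cite{MNP} built tent spaces $T^{1,q}(\gamma)$ on these balls and
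proved that, for every $\alpha>1$, their elements decompose into atoms based
on balls of scale $\alpha$. For this they developed a Gaussian Whitney
covering, which yields atoms at some large scale, and a subdivision argument,
which brings the scale down to $\alpha$. A variant of the spaces, defined on
the whole upper half-space, has since been studied by Forzani, Scotto and
Urbina \cite{FSU}.

The simplest proof known to us is that of Amenta and Kemppainen
\cite[Section 4.1]{AK}. Following Kemppainen \cite{K}, they replace the Whitney
cubes by a Vitali covering of the tents over the level sets. These are level
sets of the square function of aperture $3$, so the proof requires a change of
aperture theorem in $L^1$. That theorem is derived beforehand from a
vector-valued maximal inequality and a convex reduction due to Bernal. The
resulting atoms have scale $5$, and the range $1<\alpha<5$ still calls for the
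subdivision argument of \cite[Lemma 3.6]{MNP}.

The aim of this note is to prove the theorem of \cite{MNP} with no maximal
function, no Whitney covering, no prior change of aperture and no subdivision
of atoms. We sort the points $(y,t)$ according to the median of a square
function on the \emph{shrunken} ball $B(y,\delta t)$, and apply Vitali's
selection to these shrunken balls. The half of the ball on which the square
function is small controls the size of the atoms, and the half on which it is
large controls the sum of the coefficients. The atoms have scale $1+4\delta$,
and $\delta$ is at our disposal. Change of aperture is then a consequence.

The tools are not new. Sorting by the level set that fills half of a given set
is the device used for dyadic rectangles by Chang and Fefferman \cite{CF}; see
also Frazier and Jawerth \cite{FJ}. Covering by tents over Vitali balls comes
from \cite{K,AK}. The contribution here is to combine the two on shrunken
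balls. No result from these papers is assumed.

\section{Admissible balls and tents}

The dimension $n\ge1$ is fixed, $B(x,r)$ is the open ball with centre $x$ and
radius $r>0$, and $m(x):=\min\{1,1/|x|\}$.

\begin{definition}
For $\alpha>0$, the family of balls \emph{admissible at scale $\alpha$} is
\[
\B_\alpha:=\{B(x,r):\ x\in\R^n,\ 0<r\le\alpha m(x)\}.
\]
\end{definition}

We need the doubling property from \cite{MM} for concentric balls only, and we
include its proof.

\begin{lemma}[Doubling property]\label{lem:doubling}
Let $0<\sigma\le\tau$ and put $K(\sigma,\tau):=(\tau/\sigma)^ne^{\tau(\tau+2)}$.
If $0<t\le m(y)$, then
\[
\gamma(B(y,\tau t))\le K(\sigma,\tau)\,\gamma(B(y,\sigma t)).
\]
\end{lemma}

\begin{proof}
Since $t\le1$ and $t|y|\le1$, every $x\in B(y,\tau t)$ satisfies
\[
\big||x|^2-|y|^2\big|\le|x-y|\,(|x-y|+2|y|)\le\tau(\tau+2).
\]
Any two values of the density of $\gamma$ on this ball therefore have ratio at
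most $e^{\tau(\tau+2)}$. The Lebesgue measures of the two balls have ratio
$(\tau/\sigma)^n$.
\end{proof}

\begin{definition}
Let $D:=\{(y,t)\in\R^n\times(0,\infty):\ t<m(y)\}$. The \emph{tent} over a ball
$B$ is
\[
T(B):=\{(y,t)\in D:\ B(y,t)\subseteq B\}.
\]
\end{definition}

If $B=B(c,r)$, then $T(B)$ consists of the points of $D$ with $|y-c|+t\le r$.
It is closed in $D$, and it is the set denoted by $T_1(B)\cap D$ in \cite{MNP}.

The next lemma is Vitali's selection (cf.\ \cite[2.8.4]{F}). We ask for
disjointness of the shrunken balls only, and in return the usual dilation
factor $5$ drops to a number close to $1$.

\begin{lemma}[Covering by tents]\label{lem:cover}
Let $0<\delta\le1$ and $\alpha\ge1+4\delta$. Every set $E\subseteq D$ contains
an at most countable family of points $(y_j,t_j)$ such that
\begin{enumerate}
\item[\rm(i)] the balls $B(y_j,\delta t_j)$ are pairwise disjoint;
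\item[\rm(ii)] $E\subseteq\bigcup_jT(B(y_j,\alpha t_j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in stages $i=0,1,2,\dots$. At stage $i$, among the points
$(y,t)\in E$ with $(1+\delta)^{-i-1}<t\le(1+\delta)^{-i}$, select a maximal
family whose balls $B(y,\delta t)$ are disjoint from each other and from those
selected earlier. Then (i) holds, and disjoint open balls are at most countable
in number.

Let $(y,t)\in E$. As $t<1$, this point is considered at some stage. By
maximality, $B(y,\delta t)$ meets a ball $B(y_j,\delta t_j)$ selected at that
stage or before. Hence $t\le(1+\delta)t_j$ and
\[
|y-y_j|+t\le\delta t_j+(1+\delta)t\le(1+3\delta+\delta^2)t_j\le\alpha t_j.\qedhere
\]
\end{proof}

\section{Gaussian tent spaces}

From now on $1\le q<\infty$ and $1/q':=1-1/q$. We equip $D$ with the measure
$d\mu:=d\gamma(y)\,dt/t$ and identify functions that agree almost everywhere.

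\begin{definition}\label{def:tent}
For $\beta>0$ and a measurable function $f$ on $D$, let
\[
A_\beta f(x):=\Big(\int_D\frac{\one_{B(y,\beta t)}(x)}{\gamma(B(y,t))}\,
|f(y,t)|^q\,d\mu\Big)^{1/q},\qquad x\in\R^n.
\]
The \emph{Gaussian tent space} $T^{1,q}_\beta(\gamma)$ of aperture $\beta$
consists of the measurable $f:D\to\C$ for which
$\|f\|_{T^{1,q}_\beta(\gamma)}:=\|A_\beta f\|_{L^1(\gamma)}$ is finite. We write
$T^{1,q}(\gamma):=T^{1,q}_1(\gamma)$.
\end{definition}

The function $A_\beta f$ increases with $\beta$. Minkowski's inequality and
monotone convergence give
\begin{equation}\label{eq:subadd}
A_\beta\Big(\sum_i|f_i|\Big)\le\sum_iA_\beta f_i,
\end{equation}
and Fubini's theorem gives, for measurable $F\subseteq\R^n$,
\begin{equation}\label{eq:fubini}
\int_F(A_\beta f)^q\,d\gamma
=\int_D\frac{\gamma(F\cap B(y,\beta t))}{\gamma(B(y,t))}\,|f(y,t)|^q\,d\mu.
\end{equation}
Taking $F=\R^n$ and using Lemma \ref{lem:doubling}, we get
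\begin{equation}\label{eq:Lq}
\|A_\beta f\|_{L^q(\gamma)}\le K(1,\beta)^{1/q}\|f\|_{L^q(\mu)},\qquad\beta\ge1.
\end{equation}

\begin{remark}\label{rem:completion}
In \cite{MNP} the tent spaces are defined by completing $C_{\rm c}(D)$ in the
same norms. We check that this makes no difference. By \eqref{eq:fubini},
$A_\beta g$ vanishes almost everywhere only if $g$ does. Applied to the
indicator of $\{g=\infty\}$, this shows that a function $g:D\to[0,\infty]$ with
$A_\beta g\in L^1(\gamma)$ is finite almost everywhere. By \eqref{eq:subadd}, a
series with summable norms therefore converges almost everywhere and in norm,
so $T^{1,q}_\beta(\gamma)$ is complete. By dominated convergence, each of its
elements $f$ is the limit of the truncations
$f\one_{\{|f|\le N,\ t>1/N\}}\in L^q(\mu)$. Finally, $C_{\rm c}(D)$ is dense in
$L^q(\mu)$, which embeds continuously in $T^{1,q}_\beta(\gamma)$ by
\eqref{eq:Lq} and $\gamma(\R^n)=1$.
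\end{remark}

\begin{definition}
Let $\alpha>0$. A measurable function $a:D\to\C$ is an \emph{$\alpha$-atom} if,
for some $B\in\B_\alpha$,
\begin{enumerate}
\item[\rm(i)] $a$ vanishes outside $T(B)$;
\item[\rm(ii)] $\|a\|_{L^q(\mu)}\le\gamma(B)^{-1/q'}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:atoms}
For all $\alpha,\beta>0$, the $\alpha$-atoms are bounded in
$T^{1,q}_\beta(\gamma)$ by a constant depending only on $\alpha$, $\beta$ and
$n$.
\end{lemma}

\begin{proof}
We may assume that $\beta\ge1$. Let $a$ be an $\alpha$-atom with ball
$B=B(c,r)$. On $T(B)$ we have $|y-c|+\beta t\le\beta r$, so $A_\beta a$
vanishes outside $B(c,\beta r)$. By H\"older's inequality, \eqref{eq:Lq} and
Lemma \ref{lem:doubling} (with $t=r/\alpha$),
\[
\|A_\beta a\|_{L^1(\gamma)}
\le\gamma(B(c,\beta r))^{1/q'}K(1,\beta)^{1/q}\gamma(B)^{-1/q'}
\le K(\alpha,\alpha\beta)\,K(1,\beta).\qedhere
\]
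\end{proof}

We come to the main result. For $\beta=1$ and $1<q<\infty$ it is
\cite[Theorem 3.4]{MNP}; other apertures require no extra work.

\begin{theorem}[Atomic decomposition]\label{thm:atomic}
Let $\alpha>1$, $\beta>0$ and $f\in T^{1,q}_\beta(\gamma)$. There are
$\alpha$-atoms $a_i$ and numbers $\lambda_i\ge0$, $i\ge1$, such that
\begin{enumerate}
\item[\rm(i)] $f=\sum_i\lambda_ia_i$, almost everywhere and in
$T^{1,q}_\beta(\gamma)$;
\item[\rm(ii)] $\sum_i\lambda_i\le C\|f\|_{T^{1,q}_\beta(\gamma)}$, where $C$
depends only on $\alpha$, $\beta$ and $n$.
\end{enumerate}
\end{theorem}

The only estimate needed in the proof is the following instance of
\eqref{eq:fubini}. We say that a measurable set $F$ \emph{fills half} of a ball
$B$ if $\gamma(F\cap B)\ge\frac12\gamma(B)$.

\begin{lemma}\label{lem:half}
Let $0<\delta\le1$, and let $E\subseteq D$ and $F\subseteq\R^n$ be measurable.
If $F$ fills half of $B(y,\delta t)$ for every $(y,t)\in E$, then every
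measurable $f$ satisfies
\[
\int_E|f|^q\,d\mu\le2K(\delta,1)\int_F(A_\delta f)^q\,d\gamma.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:doubling}, the quotient in \eqref{eq:fubini}, with
$\beta=\delta$, is at least $1/(2K(\delta,1))$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic}]
Put $\delta:=\min\{1,\beta,(\alpha-1)/4\}$ and
$K:=K(\delta,\alpha)\ge K(\delta,1)$. Let $u:=A_\delta f$, so that
$u\le A_\beta f\in L^1(\gamma)$. For $k\in\Z$ define
\[
O_k:=\{u>2^k\},\qquad
\theta_k(y,t):=\frac{\gamma(O_k\cap B(y,\delta t))}{\gamma(B(y,\delta t))},\qquad
E_k:=\{\theta_k>\tfrac12\ge\theta_{k+1}\}\subseteq D.
\]
Thus $E_k$ is the set on which the (least) median of $u$ over $B(y,\delta t)$
lies in $(2^k,2^{k+1}]$. It is measurable by Fubini's theorem.

At each point of $D$ the sequence $\theta_k$ is non-increasing and tends to $0$
as $k\to\infty$. So the sets $E_k$ are disjoint, and on
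$Z:=D\setminus\bigcup_kE_k$ we have $\theta_k\le\frac12$ for all $k$. Letting
$k\to-\infty$, we see that $\{u=0\}$ fills half of $B(y,\delta t)$ for every
$(y,t)\in Z$. By Lemma \ref{lem:half}, $f=0$ almost everywhere on $Z$.

Apply Lemma \ref{lem:cover} to $E_k$ to obtain points $(y_{kj},t_{kj})\in E_k$.
The balls $B_{kj}:=B(y_{kj},\alpha t_{kj})$ belong to $\B_\alpha$ because
$t_{kj}<m(y_{kj})$, and the sets
\[
E_{kj}:=\big(E_k\cap T(B_{kj})\big)\setminus\bigcup_{l<j}T(B_{kl})
\]
partition $E_k$. With
\[
\lambda_{kj}:=2^{k+2}K\gamma(B_{kj}),\qquad a_{kj}:=\lambda_{kj}^{-1}\one_{E_{kj}}f,
\]
we therefore have $f=\sum_{k,j}\lambda_{kj}a_{kj}$ almost everywhere.

The inequality $\theta_{k+1}\le\frac12$ shows that $a_{kj}$ is an
$\alpha$-atom. Indeed, if $(y,t)\in E_{kj}$, then
$B(y,\delta t)\subseteq B_{kj}$, so $B_{kj}\setminus O_{k+1}$ fills half of
$B(y,\delta t)$. Lemma \ref{lem:half} gives
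\[
\int_{E_{kj}}|f|^q\,d\mu\le2K\int_{B_{kj}\setminus O_{k+1}}u^q\,d\gamma
\le2K\,2^{(k+1)q}\gamma(B_{kj})\le\lambda_{kj}^q\,\gamma(B_{kj})^{1-q},
\]
which is the required bound $\|a_{kj}\|_{L^q(\mu)}\le\gamma(B_{kj})^{-1/q'}$.

The inequality $\theta_k>\frac12$ bounds the coefficients. For fixed $k$ the
balls $B(y_{kj},\delta t_{kj})$ are disjoint and $O_k$ fills half of each, so by
Lemma \ref{lem:doubling},
\[
\sum_j\gamma(B_{kj})\le K\sum_j\gamma(B(y_{kj},\delta t_{kj}))\le2K\gamma(O_k).
\]
Since $\sum_k2^k\one_{O_k}\le2u$, it follows that
\[
\sum_{k,j}\lambda_{kj}\le8K^2\sum_k2^k\gamma(O_k)\le16K^2\|u\|_{L^1(\gamma)}
\le16K^2\|f\|_{T^{1,q}_\beta(\gamma)}.
\]

Enumerate the pairs $(k,j)$ in any order, adding zero terms if there are only
finitely many. By \eqref{eq:subadd} and Lemma \ref{lem:atoms}, the norm of
$f-\sum_{i\le N}\lambda_ia_i$ in $T^{1,q}_\beta(\gamma)$ is at most a constant
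times $\sum_{i>N}\lambda_i$, which tends to $0$.
\end{proof}

Because the atoms do not involve the aperture, we obtain at once the second
theorem on tent spaces in \cite{MNP}. It is stated there for apertures greater
than $1$, and was extended to all apertures in \cite{AK}.

\begin{theorem}[Change of aperture]\label{thm:aperture}
For all $\beta,\beta'>0$ the spaces $T^{1,q}_\beta(\gamma)$ and
$T^{1,q}_{\beta'}(\gamma)$ coincide, and their norms are equivalent.
\end{theorem}

\begin{proof}
Decompose $f\in T^{1,q}_\beta(\gamma)$ into $2$-atoms. By \eqref{eq:subadd} and
Lemma \ref{lem:atoms},
\[
\|f\|_{T^{1,q}_{\beta'}(\gamma)}\le\sum_i\lambda_i\|a_i\|_{T^{1,q}_{\beta'}(\gamma)}
\lesssim\sum_i\lambda_i\lesssim\|f\|_{T^{1,q}_\beta(\gamma)}.
\]
Now exchange $\beta$ and $\beta'$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:atomic} with $\beta=1$ also applies in the setting
of \cite{AK}. Let $\gamma$ be a Borel measure on a separable metric space $X$,
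positive and finite on balls, and let $m:X\to(0,\infty)$ be measurable. Assume
that Lemma \ref{lem:doubling} holds with some constants $K(\sigma,\tau)$; this
follows by iteration from condition (A) of \cite{AK}. Lemma \ref{lem:atoms} is
needed only for $\beta=1$, where $A_1a$ vanishes outside $B$ by the definition
of $T(B)$. Lemma \ref{lem:cover} uses only the triangle inequality,
separability and an upper bound on $t$, whose value does not affect the
constants. If $m$ is unbounded, use dominated convergence to choose
$0=N_0<N_1<\dots\to\infty$ such that
\[
\|f\one_{\{t>N_i\}}\|_{T^{1,q}(\gamma)}\le2^{-i}\|f\|_{T^{1,q}(\gamma)},
\]
and decompose each function $f\one_{\{N_i<t\le N_{i+1}\}}$ separately, working
on $D\cap\{t\le N_{i+1}\}$. Thus $\alpha$-atoms suffice for every $\alpha>1$,
and $X$ need not be complete. Both points were left open in
\cite[Section 4.1]{AK}.
\end{remark}

\end{document}
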